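\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathsf{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\lo}{\mathcal{L}_O}
\newcommand{\la}{\mathcal{L}_A}
\newcommand{\ls}{\mathcal{L}_S}
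\newcommand{\bh}{\mathcal{B}(\mathfrak{H})}
\newcommand{\si}{\sigma}
\newcommand{\mi}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}

\title{Isoperimetry and the fastest lifts of quantum Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Lu (2025) showed that a second-order lift of a detailed balanced quantum Markov semigroup with spectral gap $\lambda$ converges at rate $\mathcal O(\sqrt\lambda)$, and attained this order for trace-symmetric semigroups under an intertwining condition. We study the best rate $\nu_*$ over all lifts. We prove that $\nu_*=\mathcal O(h)$ for an isoperimetric constant $h$, which can be much smaller than $\sqrt\lambda$. Conversely, we construct lifts of rate $\Omega(h/\sqrt{\log n})$ for every irreducible reversible Markov chain on $n$ states, and for every primitive GNS detailed balanced semigroup on $n\times n$ matrices whose invariant state has nondegenerate Bohr frequencies. No curvature assumption is needed. When the transition graph has bounded degree, we determine $\nu_*$ up to a constant factor. In particular, there are trace-symmetric semigroups that no lift accelerates by more than a constant. We also extend the optimal lift theorem of Li and Lu to arbitrary invariant states, with a Hessian inequality in place of intertwining and with constants independent of the number of jump operators.
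\end{abstract}

\maketitle

\section{Introduction}

A quantum Markov semigroup (QMS) with detailed balance is the standard model of thermalization, and such semigroups underlie recent algorithms for preparing Gibbs states \cite{CKG23,DLL24}. Their $L^2$ relaxation time is the inverse of the spectral gap. When the gap is small, one would like a related dynamics that reaches the same state sooner.

In classical sampling, a well-established way to do this is \emph{lifting}: one adds a velocity variable and gives up reversibility. For the walk on a cycle this takes the square root of the mixing time \cite{DHN00}. Chen, Lov\'asz and Pak \cite{CLP99} showed that no lift of a finite chain does essentially better, and that the best lifted mixing time is the inverse conductance up to a logarithmic factor. For diffusions, Eberle and L\"orler \cite{EL24} introduced \emph{second-order lifts} and proved a similar square-root limit. The limit is attained by underdamped Langevin dynamics with a convex potential \cite{CLW23}.

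Li and Lu \cite{LL25} carried second-order lifts over to QMS. For a generator $\lo$ with gap $\lambda_O$, they proved that every lift has rate $\mc O(\sqrt{\lambda_O})$, and called a lift \emph{optimal} if it attains this order. They found optimal lifts for the simple random walk on a path and for trace-symmetric QMS satisfying an intertwining condition. They left open the case of a general reversible chain, the case of symmetric QMS without intertwining, and the case of general invariant states \cite[Section 5]{LL25}. These problems are instances of one question: \emph{given a detailed balanced generator, how fast is its fastest lift?} We show that the answer depends on isoperimetry and cannot be read from the gap.

\subsection{Contribution and Outline}
Let $\nu_*(\lo)$ be the supremum of the inverse relaxation time over all lifts of $\lo$, with the time scale fixed as in Definition~\ref{def:lift}. In this notation, \cite[Theorem 2.16]{LL25} gives $\nu_*\le2\sqrt{\lambda_O}$. We have three main results.

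\smallskip
\noindent(1) In Section~\ref{sec:rate} we attach two constants to a reversible chain: an isoperimetric constant $h$ and a flow constant $\mf g$. For every primitive KMS detailed balanced $\lo$, Theorem~\ref{thm:upper} states that
\[
\nu_*(\lo)\le\min\{31\,h,\ 2\sqrt D\,\mf g\}.
\]
Here $h$, $\mf g$ and the maximal degree $D$ refer to any chain obtained by compressing $\lo$ to a family of projections that commute with the invariant state. For Markov chains and trace-symmetric QMS, one can choose the family so that $h\le\sqrt{2\lambda_O}$. The bound can be far stronger than the square-root bound: for the walk on a binary tree and its quantum version, both $\lambda_O$ and $\nu_*$ are of order $1/n$ (Example~\ref{ex:tree}). Thus optimal lifts need not exist.

\smallskip
\noindent(2) We prove a converse for generators \emph{of graph type}. This class contains every irreducible reversible chain on $n$ states. It also contains every primitive GNS detailed balanced generator on $M_n(\mathbb C)$ whose invariant state has nondegenerate Bohr frequencies, a property of generic states. Theorem~\ref{thm:lower} constructs a lift of rate $\Omega(\mf g)$, and we obtain, with absolute constants,
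\begin{equation}\label{eq:main}
\frac{c\,h}{\sqrt{\log n}}\le\nu_*(\lo)\le31\,h,\qquad c\,\mf g\le\nu_*(\lo)\le2\sqrt D\,\mf g .
\end{equation}
Section~\ref{sec:ex} gives applications. We show that $\nu_*=\Theta(h)$ on all trees, that nonnegatively curved chains of bounded degree have optimal lifts, and that $\sqrt{\log n}$ in \eqref{eq:main} cannot be replaced by a constant.

\smallskip
\noindent(3) For every GNS detailed balanced generator, Theorem~\ref{thm:gns} gives
\[
\nu_*(\lo)\ge\frac{\sqrt{\lambda_O}}{100\sqrt{1+\mf b^2}},
\]
where $\mf b$ is the best constant in an $L^2$ bound of the Hessian by the generator. This contains \cite[Theorem 4.11]{LL25}. It also removes the restriction to the maximally mixed state, as well as a loss in that proof of the square root of the number of jump operators.

\subsection{Other related works}
The rate of a \emph{given} lift can be estimated by space-time or flow Poincar\'e inequalities \cite{CLW23,LL24,EGHLM25}, by modified norms \cite{FLL26}, or by singular value gaps \cite{EL26}. The square-root limit was extended to subgeometric diffusions in \cite{GRW26}. These works do not optimize over all lifts.

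The model for \eqref{eq:main} is the theorem of \cite{CLP99} on classical first-order lifts, which are built from multicommodity flows; see \cite{JSS10} for a variant using expanders. Those lifts are not second-order lifts, and the constraint on the flow is different here. It is quadratic, and it couples all edges at a vertex. Conductance bounds are also known for quantum walks \cite{AAKV01,AST17} and for local Gibbs samplers \cite{GKZ24}. The Cheeger inequality of \cite{WW26} concerns the gap of the reversible QMS itself. The quadratic speedup of \cite{LJL26} is a quantum algorithm and not a lifted semigroup, so Theorem~\ref{thm:upper} does not restrict it.

The constant $\mf g$ is an adaptation of the expander flows of Arora, Rao and Vazirani \cite{ARV09}, and the comparison of $\mf g$ with $h$ is their argument. Other borrowed ideas are credited where they are used.

\section{The best convergence rate of lifted semigroups}\label{sec:rate}

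All algebras are finite-dimensional von Neumann algebras. For a full-rank state $\si$ on $\mc M$, we write $\si(X)=\tr(\si X)$ and use the KMS inner product $\ip{X,Y}=\tr(\si^{1/2}X^*\si^{1/2}Y)$. Its norm is $\norm\cdot$, and the corresponding adjoint of a superoperator is marked by $\star$. The operator and Hilbert--Schmidt norms are $\norm\cdot_\infty$ and $\norm\cdot_{\HS}$. Note that $\norm{X^*}=\norm X$.

Let $\mc M^\si$ be the subalgebra of elements commuting with $\si$. For $Z\in\mc M^\si$, left or right multiplication by $Z$ has norm at most $\norm Z_\infty$, and its adjoint is multiplication by $Z^*$. Moreover $\norm Z^2=\si(Z^*Z)=\si(ZZ^*)$. The orthogonal projection $\mc Z$ onto $\mc M^\si$ is the pinching by the spectral projections of $\si$, so it is unital and completely positive.

\subsection{Second-order lifts}
Let $\lo\ne0$ generate a QMS on $\mc N$ that is KMS detailed balanced, i.e., $\lo^\star=\lo$, for a full-rank state $\si_o$. Put $\mc E_O(X,Y)=-\ip{X,\lo Y}$, $\mc E_O(X)=\mc E_O(X,X)$ and $\mc F=\ker\lo$, and let $\lambda_O$ be the spectral gap. We call $\lo$ primitive if $\mc F=\mathbb C\mi$. Apart from its last sentence, the next definition restates \cite[Definition 2.14]{LL25}.

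\begin{definition}\label{def:lift}
A \emph{lift} of $\lo$ is a QMS generator $\mc L_\gamma=\la+\gamma\ls$, $\gamma>0$, on an algebra $\mc M\supset\mc N$ with a full-rank state $\si$ extending $\si_o$, such that $\la^\star=-\la$, $\ls^\star=\ls$, $\ker\ls=\mc N$, and
\[
E_S\la E_S=0,\qquad\lo=-(\la E_S)^\star(-\ls)^{-1}\la E_S .
\]
Here $E_S$ is the orthogonal projection onto $\mc N$. The lift is \emph{normalized} if $\ls$ has norm at most one.
\end{definition}

We use the following facts from \cite[Section 2]{LL25}. The state $\si$ is invariant, and $\ls$ and $\mc L_\gamma^\star$ generate QMS. The map $E_S$ is the $\si$-preserving conditional expectation onto $\mc N$. Finally, $\ker\mc L_\gamma=\ker\mc L_\gamma^\star=\mc F$, and $e^{t\mc L_\gamma}\to0$ on $\mc F^\perp$. Define
\begin{gather*}
\trel(\mc L_\gamma)=\inf\{t\,;\ \norm{e^{t\mc L_\gamma}X}\le e^{-1}\norm X\text{ for all }X\perp\mc F\},\\
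\nu_*(\lo)=\sup\{1/\trel(\mc L_\gamma)\,;\ \mc L_\gamma\text{ is a normalized lift of }\lo\}.
\end{gather*}

\begin{remark}[Conventions]
Some normalization is necessary. Replacing $(\la,\ls,\gamma)$ by $(s\la,s^2\ls,\gamma/s)$ leaves $\lo$ unchanged and multiplies $\mc L_\gamma$ by $s$. The lifts of \cite[Theorem 4.11]{LL25} are normalized. Next, a bound $\norm{e^{t\mc L_\gamma}}\le Ce^{-\nu t}$ on $\mc F^\perp$ implies $\nu\le(1+\log C)/\trel$, and such a bound always holds with $C=e$ and $\nu=1/\trel$. So $\nu_*$ is, up to a constant, the best rate with bounded prefactor. Optimality is understood in this sense throughout.
\end{remark}

\subsection{Isoperimetric and flow constants}
A \emph{network} $(\mu,Q)$ is a connected graph on a set $\mc X$ of $n\ge2$ vertices, with a probability vector $\mu>0$ and edge weights $Q_e=Q_{xy}>0$. We set $Q_{xy}=0$ on non-edges and let $D$ be the maximal degree. A network is the same thing as an irreducible reversible chain, with jump rates $Q_{xy}/\mu_x$. Its Dirichlet form is $\mc E_Q(f)=\sum_eQ_e|\nabla_ef|^2$, where $|\nabla_ef|=|f(x)-f(y)|$ for $e=\{x,y\}$, and its gap is denoted by $\lambda_Q$. Variances are taken with respect to $\mu$.

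We introduce a compact convex set of edge currents, and its support function on vectors $\ell\ge0$:
\begin{equation}\label{eq:K}
\mc K=\Big\{J\ge0\,;\ \sum_{e\ni x}\frac{J_e^2}{Q_e}\le\mu_x\text{ for all }x\Big\},\qquad|\ell|_*=\max_{J\in\mc K}\sum_eJ_e\ell_e .
\end{equation}
We write $|\nabla f|_*$ for the value at $\ell_e=|\nabla_ef|$. Let $d_\ell$ be the shortest-path pseudometric with edge lengths $\ell$. A pair $(\ell,F)$, with $F:\mc X\to\mathbb R^n$ nonconstant, is \emph{feasible} if $|F(x)-F(y)|^2\le d_\ell(x,y)$ for all $x,y$.

\begin{definition}
The \emph{isoperimetric constant} and the \emph{flow constant} of $(\mu,Q)$ are
\[
h=\inf\Big\{\frac{|\nabla f|_*}{\mu(f)}\,;\ f\ge0,\ 0<\mu(f>0)\le\tfrac12\Big\},\qquad
\mf g=\inf_{(\ell,F)\text{ feasible}}\frac{|\ell|_*}{\Var F},
\]
where $\Var F=\mu(|F-\mu(F)|^2)$.
\end{definition}

The name of $\mf g$ comes from the dual problem in Lemma~\ref{lem:paths}. For bounded degree, $h$ is comparable to a conductance with modified capacities. To see this, put
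\[
c_{xy}=\sqrt{Q_{xy}\min\{\mu_x,\mu_y\}},\qquad\Phi=\min_{0<\mu(S)\le1/2}\frac{\sum_{x\in S,\,y\notin S}c_{xy}}{\mu(S)}.
\]
Every $J\in\mc K$ satisfies $J_e\le c_e$, and $(c_e/\sqrt D)_e\in\mc K$. With the co-area formula, this gives
\begin{equation}\label{eq:cond}
D^{-1/2}\sum_ec_e\ell_e\le|\ell|_*\le\sum_ec_e\ell_e,\qquad D^{-1/2}\Phi\le h\le\Phi .
\end{equation}

\begin{lemma}\label{lem:compare}
Every network satisfies $h\le\sqrt{2\lambda_Q}$ and $h\le C\sqrt{\log n}\;\mf g$, with an absolute constant $C$. If the graph is a tree, then $h\le3\mf g$.
\end{lemma}

The proof is in Appendix~\ref{app}.

\medskip
\noindent\textbf{Networks of a quantum generator.} Let $\lo$ be primitive. Let $(p_x)_{x\in\mc X}$ be at least two nonzero projections in $\mc N$ that sum to $\mi$ and commute with $\si_o$. They \emph{induce} the network
\[
\mu_x=\si_o(p_x),\qquad Q_{xy}=\ip{p_x,\lo p_y}\ge0\quad(x\ne y).
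\]
We identify a function $f$ with $\sum_xf(x)p_x$. Then $\norm f^2=\mu(|f|^2)$ and $\mc E_O(f)=\mc E_Q(f)$, so the graph is connected.

Suppose that an eigenvector of $\lo$ for $-\lambda_O$ commutes with $\si_o$, as is always the case when $\si_o$ is a trace. We may take it self-adjoint. Its spectral projections then induce a network with $\lambda_Q=\lambda_O$, and hence with $h\le\sqrt{2\lambda_O}$.

\medskip
\noindent\textbf{Generators of graph type.} Realize $\mc N\subset\bh$, with $\si_o\in\mc N$. A finite family $(V_j)$ in $\bh$ is \emph{admissible} if there are an involution $j\mapsto j'$ and real numbers $\omega_j=-\omega_{j'}$ with $V_j^*=V_{j'}$ and $\si_oV_j\si_o^{-1}=e^{-\omega_j}V_j$. A generator is GNS detailed balanced if it is self-adjoint for $(X,Y)\mapsto\si_o(X^*Y)$. Every such generator is the restriction to $\mc N$ of
\begin{equation}\label{eq:gns}
\widetilde{\mc L}=-\sum_j\partial_j^\star\partial_j\ \text{ on }\bh,\qquad\partial_j=[V_j,\cdot\,],
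\end{equation}
for some admissible family; see \cite{Ali76,CM17} and \cite[Corollary 5.4]{Wir24}. Below, $E_{xy}$ are the matrix units of $M_n(\mathbb C)$.

\begin{definition}
Let $\si_o=\diag(\mu)$, and let $\mc N$ be either $M_n(\mathbb C)$ or its diagonal subalgebra. We say that $\lo$ is \emph{of graph type} with network $(\mu,Q)$ if, for some admissible family $(G_k)$ of diagonal matrices,
\begin{equation}\label{eq:graph}
\mc E_O(X)=\sum_{x\ne y}\frac{Q_{xy}}{2\sqrt{\mu_x\mu_y}}\norm{[E_{xy},X]}^2+\sum_k\norm{[G_k,X]}^2,\qquad X\in\mc N .
\end{equation}
\end{definition}

Such a generator is primitive, and the projections $p_x=E_{xx}$ induce $(\mu,Q)$. On the diagonal algebra, \eqref{eq:graph} equals $\mc E_Q$, so every irreducible reversible chain is of graph type.

Now let $\mc N=M_n(\mathbb C)$. We say that $\si_o$ has \emph{nondegenerate Bohr frequencies} if the ratios $\mu_x/\mu_y$, $x\ne y$, are pairwise distinct. In that case each $V_j$ in \eqref{eq:gns} is diagonal or a multiple of a matrix unit. Hence every primitive GNS detailed balanced generator for such a state is of graph type.

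For generators of graph type we have
\begin{equation}\label{eq:gaps}
\lambda_Q/2\le\lambda_O\le\lambda_Q .
\end{equation}
Indeed, \eqref{eq:graph} is invariant under conjugation by diagonal unitaries, so on $M_n(\mathbb C)$ each $E_{xy}$, $x\ne y$, is an eigenvector of $-\lo$. By \eqref{eq:graph}, its eigenvalue is at least $(q_x+q_y)/2$, where $q_x=\mc E_Q(p_x)/\mu_x\ge\lambda_Q(1-\mu_x)$.

\subsection{Upper and lower bounds of the best rate}

\begin{theorem}[Upper bound]\label{thm:upper}
Let $\lo$ be primitive and KMS detailed balanced. For every induced network,
\[
\nu_*(\lo)\le\min\{31\,h,\ 2\sqrt D\,\mf g\}.
\]
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
Every generator of graph type has a normalized lift of the form $i[H,\cdot\,]+\gamma(E_S-\id)$ with $1/\trel\ge10^{-6}\,\mf g$.
\end{theorem}

Theorem~\ref{thm:lower} is proved in Section~\ref{sec:flows}. Together with Lemma~\ref{lem:compare}, the two theorems give the following.

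\begin{corollary}\label{cor:main}
The bounds \eqref{eq:main} hold for every generator of graph type. A family of such generators with bounded degree has optimal lifts if and only if $\mf g=\Omega(\sqrt{\lambda_Q})$.
\end{corollary}

To prove the upper bound, we first show that every lift acts on functions through hopping terms whose size is limited by $Q$. We do not assume that $\la$ is a commutator.

\begin{lemma}\label{lem:hop}
Let $\mc L$ be a normalized lift of a primitive $\lo$, and let $(p_x)$ induce $(\mu,Q)$. Then $p_x\in\mc M^\si$, and there are $B_{xy}\in p_x\mc M^\si p_y$ such that
\begin{equation}\label{eq:hop}
\mc Lf=\sum_{x\ne y}(f(y)-f(x))B_{xy},\qquad2\norm{B_{xy}}^2\le Q_{xy}.
\end{equation}
\end{lemma}

\begin{proof}
The $\mc M$-valued sesquilinear form $\Gamma(X,Y)=\mc L(X^*Y)-\mc L(X)^*Y-X^*\mc L(Y)$ is positive, by the Kadison--Schwarz inequality for $e^{t\mc L}$. For $X\in\mc N$, the identity $E_S\mc LE_S=0$ gives $E_S\Gamma(X,X)=0$, so $\Gamma(X,X)=0$. By Cauchy--Schwarz in each state, $\Gamma(X,Y)=0$ for all $Y\in\mc M$. Therefore
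\begin{equation}\label{eq:leibniz}
\mc L(XY)=\mc L(X)Y+X\mc L(Y)\quad\text{if }X\in\mc N\text{ or }Y\in\mc N .
\end{equation}
The same argument applies to $\ls$, which is thus an $\mc N$-bimodule map.

For $Y\in\mc M$ we have $\si(p_xY)=\si_o(p_xE_SY)=\si_o((E_SY)p_x)=\si(Yp_x)$, so $p_x\in\mc M^\si$. By \eqref{eq:leibniz} and the invariance of $\si$,
\[
\si(\mc L(p_x)Y)=-\si(p_x\mc L(Y))=-\si(\mc L(Y)p_x)=\si(Y\mc L(p_x)).
\]
Hence $\mc L(p_x)\in\mc M^\si$ as well.

Set $B_{xy}=p_x\mc L(p_y)p_y$. Applying \eqref{eq:leibniz} to $fp_y=f(y)p_y$ gives $p_x\mc L(f)p_y=(f(y)-f(x))B_{xy}$, which is the first claim in \eqref{eq:hop}. It also gives $B_{xy}^*=-B_{yx}$ for $x\ne y$. The spaces $p_x\mc Mp_y$ are mutually orthogonal and invariant under $\ls$, and $E_SB_{xy}=0$. Since $(-\ls)^{-1}\ge\id$ on $\ker E_S$, we get
\[
Q_{xy}=-\ip{\mc Lp_x,(-\ls)^{-1}\mc Lp_y}=\ip{B_{xy},(-\ls)^{-1}B_{xy}}+\ip{B_{yx},(-\ls)^{-1}B_{yx}}\ge2\norm{B_{xy}}^2 .\qedhere
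\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\mc P_t=e^{t\mc L}$ be a normalized lift and $T=\trel(\mc L)$. Put $\Lambda_s=\mc Z\mc P_s^\star$, a unital completely positive map into $\mc M^\si$. For real functions $g,g'$, the definition of $T$ and the fact that $\mc Lg\in\mc M^\si$ give
\begin{equation}\label{eq:basic}
\ip{g,g-\mc P_Tg}\ge(1-e^{-1})\Var g,\qquad\ip{g',\mc P_Tg-g}=\int_0^T\ip{\Lambda_sg',\mc Lg}\ud s .
\end{equation}

\emph{The bound by $h$.} We use a dyadic slicing. For $k\in\mathbb Z$, let $\psi_k$ be the piecewise linear tent function supported on $[2^{k-1},2^{k+1}]$ with $\psi_k(2^k)=1$. At $u=2^k(1+r)$, $0\le r\le1$, the only values that can be nonzero are $\psi_k(u)=1-r$ and $\psi_{k+1}(u)=r$. Hence, for $u,v\ge0$,
\begin{equation}\label{eq:tent}
\sum_k\psi_k(u)^2\le1,\qquad\sum_k2^k\psi_k(u)^2\ge\frac u3,\qquad\sum_k4^k|\psi_k(u)-\psi_k(v)|^2\le5|u-v|^2 .
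\end{equation}
The second bound uses $(1-r)^2+2r^2\ge2/3$. The third holds because the curve $u\mapsto(2^k\psi_k(u))_k$ has speed $\sqrt5$.

Let $f\ge0$ with $0<\mu(f>0)\le1/2$, and put $g_k=\psi_k(f)$. Then $\Var g_k\ge\mu(g_k^2)/2$, so \eqref{eq:basic} and \eqref{eq:tent} yield
\begin{equation}\label{eq:slice}
\frac{1-e^{-1}}6\,\mu(f)\le\int_0^T\Big|\sum_k\ip{\Lambda_sg_k,\mc L(2^kg_k)}\Big|\ud s .
\end{equation}
Fix $s$. The elements $Y_k=\Lambda_sg_k$ are self-adjoint, and $\sum_kY_k^2\le\Lambda_s(\sum_kg_k^2)\le\mi$. Define
\[
J_{xy}=\Big(Q_{xy}\sum_k\norm{p_xY_kp_y}^2\Big)^{1/2}.
\]
This is symmetric in $x,y$, and $\sum_{e\ni x}J_e^2/Q_e\le\sum_k\si(p_xY_k^2p_x)\le\mu_x$. Thus $J\in\mc K$. By \eqref{eq:hop}, \eqref{eq:tent} and Cauchy--Schwarz in $k$, the integrand in \eqref{eq:slice} is at most
\[
\sum_{x\ne y}\sqrt5\,|f(x)-f(y)|\,\frac{J_{xy}}{\sqrt2}\le\sqrt{10}\,|\nabla f|_* .
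\]
It follows that $1/T\le6\sqrt{10}\,(1-e^{-1})^{-1}h\le31h$.

\emph{The bound by $\mf g$.} Let $(\ell,F)$ be feasible and put $d_z=d_\ell(z,\cdot)$. The numbers $\ip{p_z,\mc P_Tp_y}$ are nonnegative, and both of their marginals equal $\mu$. Applying \eqref{eq:basic} to the coordinates of $F$, and using $d_z(z)=0$, we find
\begin{align}
2(1-e^{-1})\Var F&\le\sum_{z,y}\ip{p_z,\mc P_Tp_y}\,|F(z)-F(y)|^2\le\sum_z\ip{p_z,\mc P_Td_z-d_z}\label{eq:transport}\\
&\le\int_0^T\sum_{x,y:\,Q_{xy}>0}\ell_{xy}\sum_z|\ip{\Lambda_sp_z,B_{xy}}|\ud s .\notag
\end{align}
For fixed $x,y,s$, the sum over $z$ equals $\ip{Y,B_{xy}}$, where $Y$ is the image under $\Lambda_s$ of a function of modulus one. Since $\norm Y_\infty\le1$, we have $\norm{p_xYp_y}^2\le\min\{\mu_x,\mu_y\}$. So this sum is at most $c_{xy}/\sqrt2$. By \eqref{eq:cond}, $2(1-e^{-1})\Var F\le\sqrt{2D}\,T|\ell|_*$, and hence $1/T\le2\sqrt D\,\mf g$.
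\end{proof}

\section{Constructing fast lifts}\label{sec:construct}

\subsection{Lifts with full refreshment}
Let $\mc N\subset\bh$ and $\si_o\in\mc N$. A \emph{coupling} consists of an ancilla algebra $\mc A$ with a full-rank state $\rho$, and a self-adjoint $H\in\mc M=\mc A\otimes\bh$ that commutes with $\si=\rho\otimes\si_o$. We identify $\mc N$ with $\mi\otimes\mc N$. Then $E_S$ is obtained by applying $\rho$ to the ancilla and the trace-preserving conditional expectation onto $\mc N$ to $\bh$. A direct sum of $m$ couplings is always formed by adding to the ancilla a classical register $\mathbb C^m$ in the uniform state.

Write $A_H=i[H,\cdot\,]$, which is skew-adjoint, and define
\[
\theta(H,\gamma)=\min\big\{\norm{A_H(\gamma-A_H)^{-1}X}^2\,;\ X\in\mc N,\ X\perp\mc F,\ \norm X=1\big\}.
\]
If $m_X$ is the spectral measure of $[H,\cdot\,]$ at $X$, the quantity being minimized is
\[
\int\varphi(a/\gamma)\ud m_X(a),\qquad\varphi(s)=\frac{s^2}{1+s^2}.
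\]
The next criterion is a resolvent estimate, in the spirit of \cite{BFLS22,EL26}. It needs no bound on $A_H^2$, which is important in Section~\ref{sec:flows}.

\begin{proposition}\label{prop:rate}
Let $H$ be a coupling with $\norm{[H,X]}^2=\mc E_O(X)$ on $\mc N$. Then $\mc L_\gamma=A_{H\oplus(-H)}+\gamma(E_S-\id)$ is a normalized lift of $\lo$, and $1/\trel(\mc L_\gamma)\ge\gamma\,\theta(H,\gamma)/34$.
\end{proposition}

\begin{proof}
Write $A=A_{H\oplus(-H)}$ and $\theta=\theta(H,\gamma)\in(0,1)$. Averaging over the sign gives $E_SAE_S=0$. Also $(\id-E_S)^{-1}=\id$ on $\ker E_S$, and $\ip{AX,AY}=\mc E_O(X,Y)$ on $\mc N$ by polarization. So $\mc L_\gamma$ is a normalized lift.

Let $X_0\perp\mc F$ be a unit vector. Put $X_t=e^{t\mc L_\gamma}X_0$, $u_t=E_SX_t$ and $v_t=X_t-u_t$. All three decay exponentially, and $u_t\perp\mc F$. From $\frac{\mathrm d}{\mathrm dt}\norm{X_t}^2=-2\gamma\norm{v_t}^2$ we get $\int_0^\infty\norm{v_t}^2\ud t=1/(2\gamma)$.

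Let $\hat u(\omega)=\int_0^\infty e^{-i\omega t}u_t\ud t$, define $\hat v$ likewise, and set $B=i\omega-A$. The evolution equation becomes $B\hat u+(\gamma+B)\hat v=X_0$, that is,
\[
B(\gamma+B)^{-1}\hat u=(\gamma+B)^{-1}X_0-\hat v .
\]
For real $a$, one of $|\omega\pm a|$ is at least $|a|$. Hence
\[
\norm{B(\gamma+B)^{-1}\hat u}^2=\frac12\int\Big[\varphi\Big(\frac{\omega-a}\gamma\Big)+\varphi\Big(\frac{\omega+a}\gamma\Big)\Big]\ud m_{\hat u}(a)\ge\frac\theta2\norm{\hat u}^2 .
\]
The term $(\gamma+B)^{-1}X_0$ is the transform of $e^{t(A-\gamma)}X_0$, whose squared norm also has integral $1/(2\gamma)$. Plancherel's theorem now gives $\int_0^\infty\norm{u_t}^2\ud t\le4/(\gamma\theta)$. Since $\norm{X_t}$ is nonincreasing,
\[
t\norm{X_t}^2\le\int_0^\infty\norm{X_s}^2\ud s\le\frac9{2\gamma\theta}.
\]
The claim follows because $9e^2/2<34$.
\end{proof}

Every admissible family $(V_j)$ gives a coupling, by a variant of \cite[Proposition 4.8]{LL25}. Take one ancilla qubit for each orbit $\{j,j'\}$. If $j=j'$, give it the state $\mi/2$ and put $z_j=\diag(1,-1)$. Otherwise give it the state $\diag(a,b)$ with $a/b=e^{\omega_j}$, and put $z_j=z_{j'}^*=(ab)^{-1/4}E_{12}$. Let $\rho_1$ be the product of these states. The elements $\mi$ and $z_j$ are orthonormal, and $\rho_1z_j\rho_1^{-1}=e^{\omega_j}z_j$. Consequently
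\begin{equation}\label{eq:H1}
H_1=\sum_jz_j\otimes V_j\quad\text{is a coupling with}\quad\norm{[H_1,X]}^2=\sum_j\norm{[V_j,X]}^2,\quad X\in\bh .
\end{equation}
This lets us use couplings that account for only part of $\mc E_O$.

\begin{corollary}\label{cor:pad}
Suppose that $\mc E_O(X)=\norm{[H,X]}^2+\sum_j\norm{[V_j,X]}^2$ on $\mc N$, for a coupling $H$ and an admissible family $(V_j)$. Then, for each $\gamma>0$, $\lo$ has a normalized lift as in Proposition~\ref{prop:rate} with $1/\trel\ge\gamma\,\theta(H,\gamma)/49$.
\end{corollary}

\begin{proof}
On the tensor product of the two ancillas, form $\hat H=\sqrt2\,(H\oplus H_1)$. Then $\norm{[\hat H,X]}^2=\mc E_O(X)$ and $\theta(\hat H,\sqrt2\gamma)\ge\theta(H,\gamma)/2$. Apply Proposition~\ref{prop:rate}.
\end{proof}

\subsection{Lifting GNS detailed balanced semigroups}

\begin{theorem}\label{thm:gns}
Let $\lo\ne0$ be GNS detailed balanced, not necessarily primitive, and write it as in \eqref{eq:gns}. Let $\mf b$ be the least constant such that
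\[
\sum_{i,j}\big\lVert\tfrac12(\partial_i\partial_j+\partial_j\partial_i)Y\big\rVert^2\le\mf b^2\norm{\lo Y}^2,\qquad Y\in\mc N .
\]
Then $\lo$ has a normalized lift with $1/\trel\ge\sqrt{\lambda_O}/(100\sqrt{1+\mf b^2})$. If the intertwining relation $\partial_j\widetilde{\mc L}=\widetilde{\mc L}\partial_j-\kappa\partial_j$ holds on $\mc N$ for all $j$, then $\mf b^2\le1+\max\{0,-\kappa\}/\lambda_O$.
\end{theorem}

The proof averages many independent ancillas. By the central limit effect, they play the role of the Gaussian velocity in \cite{CLW23,EL24}. In particular, the commutators $[z_i,z_j]$, which were the obstacle to nontracial states in \cite{LL25}, contribute only a vanishing error.

\begin{proof}
Take $N$ copies of the ancilla in \eqref{eq:H1}. Let $H_1^{(a)}$ act on the $a$-th copy and on $\mathfrak H$, and put $H=N^{-1/2}\sum_aH_1^{(a)}$. This is a coupling with $\norm{[H,X]}^2=\mc E_O(X)$ on $\mc N$. Write $A=A_H$ and $A_a=i[H_1^{(a)},\cdot\,]$. For $Y\in\mc N$ and $a\ne b$,
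\[
A_aA_bY=-\sum_{i,j}z_i^{(a)}z_j^{(b)}\otimes\partial_i\partial_jY .
\]
For $Z\in\bh$ we have $\ip{Z,A_a^2Y}=-\ip{A_aZ,A_aY}=\ip{Z,\lo Y}$. Thus $R_aY=A_a^2Y-\lo Y$ involves only the $a$-th ancilla and has mean zero in it. Centered terms involving different sets of ancillas are orthogonal, so
\[
\norm{A^2Y}^2=\norm{\lo Y}^2+\frac1N\norm{R_1Y}^2+\frac{N-1}{2N}\sum_{i,j}\norm{(\partial_i\partial_j+\partial_j\partial_i)Y}^2 .
\]
The seminorm $\norm{R_1Y}$ does not depend on $N$ and vanishes on $\mc F$. For large $N$ we therefore have $\norm{A^2Y}\le K\norm{\lo Y}$, with $K^2=2+2\mf b^2$.

Let $X\in\mc N$ be a unit vector orthogonal to $\mc F$, and put $Y=(-\lo)^{-1}X$. Then $\norm{AY}^2\le1/\lambda_O$, and
\[
1=\ip{AY,AX}=\ip{(\gamma+A)AY,\,A(\gamma-A)^{-1}X}\le\Big(\frac{\gamma^2}{\lambda_O}+K^2\Big)^{1/2}\norm{A(\gamma-A)^{-1}X}.
\]
For $\gamma=K\sqrt{\lambda_O}$ this gives $\theta(H,\gamma)\ge1/(2K^2)$. Proposition~\ref{prop:rate} yields $1/\trel\ge\sqrt{\lambda_O}/(68K)$, which proves the first claim.

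For the second claim, note that
\begin{equation}\label{eq:hess}
\sum_{i,j}\big\lVert\tfrac12(\partial_i\partial_j+\partial_j\partial_i)Y\big\rVert^2\le\sum_{i,j}\norm{\partial_i\partial_jY}^2=-\sum_j\ip{\partial_jY,\widetilde{\mc L}\partial_jY}.
\end{equation}
Under intertwining, the right side equals $\norm{\lo Y}^2-\kappa\mc E_O(Y)$, as in \cite[Lemma 4.10]{LL25}. It remains to use $\mc E_O(Y)\le\norm{\lo Y}^2/\lambda_O$.
\end{proof}

\begin{remark}\label{rem:crude}
By \eqref{eq:hess}, we always have $\mf b^2\le\norm{\widetilde{\mc L}}/\lambda_O$. Hence every GNS detailed balanced generator satisfies $\nu_*\ge\lambda_O/(150\norm{\widetilde{\mc L}}^{1/2})$. Example~\ref{ex:tree} shows that this order cannot be improved in general.
\end{remark}

\subsection{Lifting along flows}\label{sec:flows}
We now prove Theorem~\ref{thm:lower}. Duality turns $\mf g$ into a random path whose endpoints mix well. We then build a unitary that transports mass along each path, and finally convert it into a Hamiltonian. Throughout, $T=1/\mf g$, which is finite by \eqref{eq:cond} and Lemma~\ref{lem:compare}.

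\begin{lemma}\label{lem:paths}
There are $J\in\mc K$ and a random oriented simple path $w$, possibly of length zero, whose endpoints $w_-$ and $w_+$ both have law $\mu$, such that for every edge $e$ and every complex function $f$,
\[
\mathbb P(e\in w)\le2TJ_e,\qquad\E|f(w_-)-f(w_+)|^2\ge\tfrac54\Var f .
\]
\end{lemma}

\begin{proof}
Consider weights $\phi_w\ge0$ on unoriented simple paths of positive length whose load $J_e=\sum_{w\ni e}\phi_w$ lies in $\mc K$. They form a compact convex set. Fix $F$ with $\mu(F)=0$ and $\Var F=1$. Linear programming duality, followed by the minimax theorem, gives
\[
\max_\phi\sum_w\phi_w|F(w_-)-F(w_+)|^2=\max_{J\in\mc K}\inf_\ell\sum_eJ_e\ell_e=\inf_\ell|\ell|_*\ge\mf g,
\]
where $\ell$ ranges over the lengths for which $(\ell,F)$ is feasible. The sum on the left is linear in $\phi$ and in the Gram matrix of $F$, and these Gram matrices form a compact convex set. By minimax again, a single $\phi$ satisfies $\sum_w\phi_w|f(w_-)-f(w_+)|^2\ge\mf g\Var f$ for all $f$. Let $J$ be its load.

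Consider the chain that, from $x$, traverses each path $w$ with endpoint $x$ at rate $\phi_w/\mu_x$. It is reversible for $\mu$ and has gap at least $\mf g$. Run it in stationarity for time $T$, concatenate the traversed paths, and erase loops. Each $w$ is traversed $2T\phi_w$ times on average, which gives the first bound. The second holds because $2(1-e^{-1})>5/4$.
\end{proof}

Next we build the transport along one path. An exchange across an edge is spread over $k$ small rotations, as in Berg's gradual exchange technique \cite{Ber75}. This needs a buffer of dimension $k$ at each endpoint and has squared hopping norm of order $1/k$. That trade-off is the source of the quadratic constraint \eqref{eq:K}. The buffers are treated as a small error, much like the catalysts in \cite{BJY24}.

\begin{lemma}\label{lem:conveyor}
Let $w=(x_0,\dots,x_m)$, $m\ge1$, be a simple path, and let $M$ and $(k_e)_{e\in w}$ be positive integers. There is a Hilbert space with an orthonormal basis whose vectors are placed at the vertices of $w$, with
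\[
d_w(x)=M\,1_{x\in\{x_0,x_m\}}+\sum_{e\in w,\ e\ni x}k_e
\]
vectors at $x$. It carries a unitary $W=\mf S\mf R$ with the following properties, where $p_x$ projects onto the vectors at $x$.
\begin{enumerate}
\item[(i)] $\mf S$ permutes the basis and commutes with each $p_x$, and $\norm{\sum_xp_x\mf Rp_x-\mi}_\infty\le\max_e\pi^2/(8k_e^2)$.
\item[(ii)] For $x\ne y$, we have $\norm{p_xWp_y}_{\HS}^2\le\pi^2/(4k_e)$ if $e=\{x,y\}\in w$, and $p_xWp_y=0$ otherwise.
\item[(iii)] For every function $f$,
\[
\norm{[W^M,f]}_{\HS}^2\ge\frac M4|f(x_0)-f(x_m)|^2-\sum_{e=\{x,y\}\in w}k_e\big(|f(x)|^2+|f(y)|^2\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The basis consists of ordered lists. There are a list $a_1,\dots,a_M$ at $x_0$ and a list $b_1,\dots,b_M$ at $x_m$. For the $r$-th edge, with integer $k_r$, there are two buffer lists: $(u_{r,i})_{i\le k_r}$ at $x_{r-1}$ and $(v_{r,i})_{i\le k_r}$ at $x_r$. So each vertex of $w$ holds exactly two lists.

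Let $\mf S$ send each vector to the next one in its list, and the last vector of a list to the first vector of the other list at the same vertex. Let $\mf R$ fix all $a_i,b_i$ and rotate each plane $(u_{r,i},v_{r,i})$ by the angle $\vartheta_r=\pi/(2k_r)$. Then (i) and (ii) follow from $1-\cos\vartheta_r\le\vartheta_r^2/2$ and $k_r\sin^2\vartheta_r\le\pi^2/(4k_r)$.

For $0\le i<k_r$ we have
\[
W^iu_{r,1}=\cos(i\vartheta_r)u_{r,i+1}+\sin(i\vartheta_r)v_{r,i+1},\qquad W^iv_{r,1}=-\sin(i\vartheta_r)u_{r,i+1}+\cos(i\vartheta_r)v_{r,i+1}.
\]
Thus $W^{k_r}u_{r,1}=\mf Sv_{r,k_r}$, which is $u_{r+1,1}$, or $b_1$ if $r=m$. Likewise $W^{k_r}v_{r,1}=-\mf Su_{r,k_r}$, which is $-v_{r-1,1}$, or $-a_1$ if $r=1$. Also $W^Ma_i=W^{i-1}u_{1,1}$ and $W^Mb_i=W^{i-1}v_{m,1}$.

Let $L=\sum_rk_r$, and let $\Pi$ project onto all buffer vectors. If $i>L$, then $W^Ma_i=b_{i-L}$ and $W^Mb_i=\pm a_{i-L}$. If $i\le L$, both vectors lie in the range of $\Pi$. Put $\tilde f=f(\mi-\Pi)$. Then
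\[
\norm{(\tilde f-f(x_0))W^Ma_i}^2+\norm{(\tilde f-f(x_m))W^Mb_i}^2
\]
equals $2|f(x_0)-f(x_m)|^2$ in the first case and $|f(x_0)|^2+|f(x_m)|^2$ in the second. In both cases it is at least $\frac12|f(x_0)-f(x_m)|^2$. With $f$ in place of $\tilde f$, the same expression is $\norm{[W^M,f]a_i}^2+\norm{[W^M,f]b_i}^2$. Now use $f=\tilde f+f\Pi$ and $\norm{\alpha+\beta}^2\ge\frac12\norm\alpha^2-\norm\beta^2$, and sum over $i$. The vectors $W^Ma_i,W^Mb_i$ are orthonormal, so the subtracted terms add up to at most $\norm{f\Pi}_{\HS}^2$. This is (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Here $\mathfrak H=\mathbb C^n$ and $p_x=E_{xx}$. Take $J$ and $w$ from Lemma~\ref{lem:paths}, and discard paths of probability zero. For edges with $J_e>0$, set
\[
k_e=\Big\lceil\frac{MJ_e}{64\,TQ_e}\Big\rceil,
\]
with $M$ so large that $k_e\le MJ_e/(32\,TQ_e)$. Let $W_w=\mf S_w\mf R_w$ be given by Lemma~\ref{lem:conveyor}. Paths of length zero are assigned the zero space. Since $J\in\mc K$,
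\begin{equation}\label{eq:buffer}
\E\sum_{e\in w,\ e\ni x}k_e\le\sum_{e\ni x}2TJ_e\,\frac{MJ_e}{32\,TQ_e}\le\frac{M\mu_x}{16},\qquad\text{and so}\qquad\E\,d_w(x)\le3M\mu_x .
\end{equation}

\smallskip
\noindent\emph{Step 1: placing all paths in one ancilla.} We use type classes, as is customary for thermal operations \cite{BHORS13}. Let the ancilla consist of $N-1$ copies of $(\bh,\si_o)$, so that $\si=\si_o^{\otimes N}$. Basis vectors are words in $\mc X^N$, and $p_x$ projects onto the words ending in $x$. A type class $\tau$ is the set of all words with given letter frequencies $(t_x)$. The density $\si$ is constant on $\tau$, and exactly $t_x|\tau|$ of its words end in $x$. Call $\tau$ good if $t_x\ge\frac34\mu_x$ for all $x$.

Put $\eta_w=\mathbb P(w)/(4M)$. By \eqref{eq:buffer}, $\sum_w\eta_wd_w(x)\le\frac34\mu_x$. So each good class has room for $\lfloor\eta_w|\tau|\rfloor$ copies of the basis belonging to $w$, for all $w$ at once. We choose these copies disjoint, and represent vectors at $x$ by words ending in $x$. Define $\mf S$, $\mf R$ and $W=\mf S\mf R$ as the direct sums over all copies, extended by the identity on unused words. These unitaries commute with $\si$.

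The copies of a basis vector belonging to $w$ have total $\si$-weight
\[
\eta_w'=\sum_{\tau\text{ good}}\mu^{\otimes N}(\tau)\frac{\lfloor\eta_w|\tau|\rfloor}{|\tau|}.
\]
Good classes have $|\tau|\ge N$, and their total probability tends to one. We can therefore fix $N$ such that $\eta_w/2\le\eta_w'\le\eta_w$ for all $w$. If $\mu(f)=0$, then Lemmas~\ref{lem:paths} and~\ref{lem:conveyor} and \eqref{eq:buffer} give
\begin{equation}\label{eq:move}
\norm{[W^M,f]}^2=\sum_w\eta_w'\norm{[W_w^M,f]}_{\HS}^2\ge\frac18\Big(\frac5{16}-\frac1{16}\Big)\norm f^2=\frac{\norm f^2}{32}.
\end{equation}
For an edge $e=\{x,y\}$ with $J_e>0$, they also give
\begin{equation}\label{eq:cost}
\norm{p_xWp_y}^2\le\frac{2TJ_e}{4M}\cdot\frac{\pi^2}{4k_e}\le\frac{8\pi^2T^2}{M^2}\,Q_{xy}.
\end{equation}
For all other pairs $x\ne y$ we have $p_xWp_y=0$.

\smallskip
\noindent\emph{Step 2: removing the on-site terms.} The action of $\mf S$ depends on the vertex, and on $M_n(\mathbb C)$ this would produce unwanted dephasing. We remove it by passing to an interaction picture with a clock. Choose $K$ with $\mf S^K=\mi$. Add a maximally mixed register $\ell^2(\mathbb Z_K)$ with cyclic shift $\mf C$, and set $\mf G=\sum_s|s\rangle\langle s|\otimes\mf S^s$ and
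\[
\hat W=\mf G^*(\mf C\otimes W)\mf G=\sum_s|s+1\rangle\langle s|\otimes\mf S^{-s}\mf R\mf S^s .
\]
The unitary $\mf G$ commutes with $\si$ and with each $p_x$, so \eqref{eq:move} and \eqref{eq:cost} hold for $\hat W$. By Lemma~\ref{lem:conveyor}(i),
\begin{equation}\label{eq:diag}
\Big\lVert\sum_xp_x\hat Wp_x-\mf C\otimes\mi\Big\rVert_\infty=\mc O(M^{-2}),
\end{equation}
with a constant that depends only on $Q$, $J$ and $T$.

\smallskip
\noindent\emph{Step 3: off-diagonal observables.} Let $Z=\hat W^M$ and $x\ne y$, and suppose first that $\mu_x\le1/2$. Both $\norm{(\mi-p_x)Zp_x}^2$ and $\norm{p_xZ(\mi-p_x)}^2$ equal $\mu_x-\norm{p_xZp_x}^2$. Each of them is therefore $\frac12\norm{[Z,p_x]}^2$, which is at least $\mu_x/128$ by \eqref{eq:move}. Since $E_{xy}\si^{1/4}=(\mu_y/\mu_x)^{1/4}\si^{1/4}E_{xy}$, we obtain
\[
\norm{[Z,E_{xy}]}^2\ge\norm{(\mi-p_x)ZE_{xy}}^2=\sqrt{\frac{\mu_y}{\mu_x}}\,\norm{(\mi-p_x)Zp_x}^2\ge\frac{\sqrt{\mu_x\mu_y}}{128}=\frac{\norm{E_{xy}}^2}{128}.
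\]
If $\mu_x>1/2$, then $\mu_y<1/2$, and the same conclusion holds because $\norm{[Z,X]}=\norm{ZXZ^*-X}$ is unchanged by $X\mapsto X^*$.

Now let $\xi$ range over the diagonal matrices whose entries are cube roots of unity, and put $U=\bigoplus_\xi\xi\hat W\xi^*$. The characters $\xi\mapsto\xi_x\bar\xi_y$, $x\ne y$, are distinct and nontrivial. So averaging over $\xi$ removes the cross terms in $\norm{[U^M,X]}^2$ among the diagonal part of $X$ and its individual off-diagonal entries. Hence
\begin{equation}\label{eq:moveall}
\norm{[U^M,X]}^2\ge\frac1{128}\norm X^2\qquad\text{for all }X\in M_n(\mathbb C)\text{ with }\si_o(X)=0 .
\end{equation}
The bounds \eqref{eq:cost} and \eqref{eq:diag} remain true for $U$.

\smallskip
\noindent\emph{Step 4: the Hamiltonian.} We pass from discrete to continuous time by taking real parts, $\re Y=(Y+Y^*)/2$; compare \cite{Chi10}. Put $\gamma=1/(9T)$ and $U^\circ=\mf C\otimes\mi+\sum_{x\ne y}p_xUp_y$, and define two couplings
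\[
H'=\gamma M\bigoplus_{\zeta\in\{1,i\}}\re(\zeta U),\qquad H=\gamma M\bigoplus_{\zeta\in\{1,i\}}\re(\zeta U^\circ).
\]
Let $U=\sum_\alpha\alpha P_\alpha$ be the spectral decomposition. The elements $P_\alpha XP_\beta$ are mutually orthogonal, so for $X\in\mc N$,
\[
\norm{A_{H'}(\gamma-A_{H'})^{-1}X}^2=\frac12\sum_{\alpha,\beta}\big[\varphi(M\re(\alpha-\beta))+\varphi(M\im(\alpha-\beta))\big]\norm{P_\alpha XP_\beta}^2 .
\]
Since $t\mapsto t/(1+t)$ is increasing and subadditive, the bracket is at least
\[
\varphi(M|\alpha-\beta|)\ge\varphi(|\alpha^M-\beta^M|)\ge\tfrac15|\alpha^M-\beta^M|^2 .
\]
The whole expression is thus at least $\frac1{10}\norm{[U^M,X]}^2$, and \eqref{eq:moveall} gives $\theta(H',\gamma)\ge1/1280$.

We have $A(\gamma-A)^{-1}=\gamma(\gamma-A)^{-1}-\id$. By the resolvent identity and \eqref{eq:diag},
\[
\big|\theta(H,\gamma)^{1/2}-\theta(H',\gamma)^{1/2}\big|\le\frac2\gamma\norm{H-H'}_\infty=\mc O(M^{-1}).
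\]
We choose $M$ at the outset so large that $\theta(H,\gamma)\ge1/2000$.

\smallskip
\noindent\emph{Step 5: recovering $\lo$.} By construction, $H=H_0\otimes\mi+\sum_{x\ne y}Z_{xy}\otimes E_{xy}$, with $H_0$ and $Z_{xy}=Z_{yx}^*$ in the ancilla. Each $Z_{xy}$ depends on $\xi$ only through the factor $\xi_x\bar\xi_y$, so the $Z_{xy}$ are mutually orthogonal. Therefore
\[
\norm{[H,X]}^2=\sum_{x\ne y}\frac{Q'_{xy}}{2\sqrt{\mu_x\mu_y}}\norm{[E_{xy},X]}^2,\qquad Q'_{xy}=Q'_{yx}=2\norm{p_xHp_y}^2 .
\]
The average of $\zeta^2$ is zero, so \eqref{eq:cost} gives
\[
Q'_{xy}=\frac{\gamma^2M^2}2\big(\norm{p_xUp_y}^2+\norm{p_yUp_x}^2\big)\le\frac{8\pi^2}{81}Q_{xy}\le Q_{xy}.
\]
By \eqref{eq:graph}, Corollary~\ref{cor:pad} applies with the admissible family formed by the $G_k$ and the matrices $\big((Q_{xy}-Q'_{xy})/(2\sqrt{\mu_x\mu_y})\big)^{1/2}E_{xy}$. It yields a normalized lift of $\lo$ with $1/\trel\ge\mf g/(9\cdot2000\cdot49)\ge10^{-6}\mf g$.
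\end{proof}

\section{Examples and Applications}\label{sec:ex}

\subsection{Lifting processes on trees}
If $\lo$ is of graph type and its graph is a tree, then Lemma~\ref{lem:compare} and Theorems~\ref{thm:upper} and~\ref{thm:lower} give $\nu_*=\Theta(h)$, with absolute constants. For a birth--death chain on $\{1,\dots,n\}$ with arbitrary rates, \eqref{eq:cond} turns this into the explicit formula
\[
\nu_*=\Theta\Big(\min_{x<n}\frac{\sqrt{Q_{x,x+1}\min\{\mu_x,\mu_{x+1}\}}}{\min\{\mu([1,x]),\,\mu([x+1,n])\}}\Big).
\]
Here $\Phi$ has been replaced by the minimum over single edges. This is allowed because $\Phi$ is attained on an interval, and an interval of mass at most $1/2$ has no more mass than the lighter sides of its boundary edges together.

\begin{example}[No acceleration]\label{ex:tree}
Take the complete binary tree with $n\ge3$ vertices and unit jump rates, so that $\mu_x=Q_e=c_e=1/n$. Let $\lo$ be this chain, or the trace-symmetric generator \eqref{eq:graph} on $M_n(\mathbb C)$ with no $G_k$. Cutting an edge at the root shows that $\Phi=2/(n-1)$ and $\lambda_Q\le5/n$.

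An edge at depth $j\ge1$ has at most $2^{-j}n$ vertices below it. Cauchy--Schwarz along the paths to the root, with weights $2^{j/2}$, gives
\[
\Var f\le\Big(\sum_{j\ge1}2^{-j/2}\Big)\sum_e2^{-j(e)/2}|\nabla_ef|^2\le2n\,\mc E_Q(f).
\]
By \eqref{eq:gaps} and Theorem~\ref{thm:upper},
\[
\frac1{4n}\le\lambda_O\le\frac5n,\qquad\nu_*(\lo)\le\frac{62}{n-1}.
\]
So no normalized lift improves the relaxation time by more than a constant factor. A decay bound $Ce^{-\nu t}$ with $\nu$ of order $\sqrt{\lambda_O}$ would require $\log C=\Omega(\sqrt n)$.
\end{example}

\begin{remark}
The example does not depend on our choice of normalization. The time scale in \cite[Theorem 2.16]{LL25} is set by a constant $\widetilde{s_{\rm m}}$, and $\widetilde{s_{\rm m}}\ge1$ implies $\norm{\la X}^2\le\mc E_O(X)$ on $\mc N$. On a tree this is enough for \eqref{eq:hop}. Indeed, the proof of Lemma~\ref{lem:hop} still gives $B_{xy}=0$ on non-edges, and the indicator of one side of an edge $\{x,y\}$ then gives $2\norm{B_{xy}}^2\le Q_{xy}$.
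\end{remark}

\subsection{Optimal lifts without intertwining}
Let $P_t$ be the semigroup of the chain $(\mu,Q)$, and let $\Gamma(f)(x)=\frac1{2\mu_x}\sum_yQ_{xy}|f(y)-f(x)|^2$. Nonnegative Bakry--\'Emery curvature means that $\Gamma(P_tf)\le P_t\Gamma(f)$ for all $t$ and $f$. The proof below adapts Ledoux's semigroup proof of Buser's inequality, which was carried out for graphs in \cite{KKRT16}.

\begin{proposition}
Let $\lo$ be of graph type. Suppose that $\Gamma(P_tf)\le\beta P_t\Gamma(f)$ for all $f$ and all $t\le1/\lambda_Q$. Then $\mf g\ge\frac12\sqrt{\lambda_Q/(\beta D)}$. In particular, optimal lifts exist when $\beta$ and $D$ are bounded, whatever the stationary measure.
\end{proposition}

\begin{proof}
For real $f$ with $|f|\le1$ and $s\le1/\lambda_Q$,
\[
1\ge P_s(f^2)-(P_sf)^2=2\int_0^sP_r\Gamma(P_{s-r}f)\ud r\ge\frac{2s}\beta\,\Gamma(P_sf).
\]
Evaluate this at both ends of an edge $e$, for a suitable function $f$ with values $\pm1$. This gives $Q_e\sum_z|\nabla_eP_sp_z|\le c_e\sqrt{\beta/s}$. Let $(\ell,F)$ be feasible. The two inequalities in \eqref{eq:transport} also hold for $P_t$ at $t=1/\lambda_Q$. With \eqref{eq:cond}, they yield
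\[
\tfrac54\Var F\le\int_0^{1/\lambda_Q}\sum_eQ_e\ell_e\sum_z|\nabla_eP_sp_z|\ud s\le2\sqrt{\beta D/\lambda_Q}\;|\ell|_* .\qedhere
\]
\end{proof}

Both $\mf g$ and $\lambda_Q$ change by bounded factors when all $\mu_x$ and $Q_e$ do. By Corollary~\ref{cor:main}, the existence of optimal lifts at bounded degree is stable under such perturbations. For instance, the simple walk on a discrete torus has $\beta=1$, since $P_t$ commutes with translations. In any fixed dimension, optimal lifts therefore exist for every bounded perturbation of its weights, however irregular.

\begin{example}[Thermalizing qubits]
Let $\lo=\sum_a\mc L_a$, where $\mc L_a$ acts on the $a$-th qubit as in \eqref{eq:graph} with $n=2$ and no $G_k$. The rates and temperatures are arbitrary. The nonzero eigenvalues of $-\mc L_a$ are $r_a$ and $r_a/2$ for some $r_a>0$. In the middle sum of \eqref{eq:hess}, the jumps on qubits $a\ne b$ contribute $\ip{\mc L_aY,\mc L_bY}\ge0$, and the jumps on a single qubit $a$ contribute at most $2\norm{\mc L_aY}^2$. Thus $\mf b^2\le2$, and Theorem~\ref{thm:gns} gives optimal lifts uniformly in the number of qubits.
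\end{example}

\subsection{Necessity of a growing factor}
Let $\kappa_{ij}\ge0$ be the capacities of a connected graph on $m$ vertices. The uniform sparsest cut and its Goemans--Linial relaxation are
\[
\mathrm{OPT}=\min_S\frac{\sum_{i\in S,\,j\notin S}\kappa_{ij}}{|S|(m-|S|)},\qquad\mathrm{SDP}=\min_v\frac{\sum_{i<j}\kappa_{ij}|v_i-v_j|^2}{\sum_{i<j}|v_i-v_j|^2}.
\]
The second minimum runs over vectors whose squared distances satisfy the triangle inequality.

\begin{proposition}
For each such instance there is a symmetric chain on $m^2$ states with $D\le3$ and $h/\nu_*\ge\mathrm{OPT}/(12\,\mathrm{SDP})$.
\end{proposition}

\begin{proof}
Take the uniform measure on pairs $(i,j)$. For each $i$, join $(i,1),\dots,(i,m)$ in a path whose edges have a common large capacity $c_e$. If $i\ne j$ and $\kappa_{ij}>0$, join $(i,j)$ to $(j,i)$ with $c_e=\kappa_{ij}$. These capacities are realized by $Q_e=m^2c_e^2$.

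For a large enough path capacity, the set that attains $\Phi$ cuts none of the paths. So $h\ge\Phi/\sqrt3\ge m^2\,\mathrm{OPT}/(2\sqrt3)$. For optimal vectors $v_i$, put $F(i,j)=v_i$ and $\ell_e=|\nabla_eF|^2$. This pair is feasible by the triangle inequality, and \eqref{eq:cond} gives $\mf g\le m^2\,\mathrm{SDP}$. Now use $\nu_*\le2\sqrt3\,\mf g$.
\end{proof}

There are instances with $\mathrm{OPT}/\mathrm{SDP}=\Omega(\log\log m)$ \cite{DKSV06}. Hence $\sqrt{\log n}$ in \eqref{eq:main} cannot be replaced by a constant. The recent preprint \cite{OAI26} announces a ratio $\Omega(\sqrt{\log m}/(\log\log m)^3)$ along a sequence of $m$. Granting that result, the factor in \eqref{eq:main} is sharp up to a power of $\log\log n$.

\section{Concluding remarks}
We have bounded the rate of second-order lifts by isoperimetry, and have nearly attained the bound for all reversible chains and for GNS detailed balanced semigroups with generic invariant state. Several problems remain open.
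\begin{itemize}
\item For generators that are not of graph type, Theorems~\ref{thm:upper} and~\ref{thm:gns} need not match. A full characterization seems to require a noncommutative substitute for paths. For KMS generators without GNS detailed balance, we have only the upper bound.
\item The lifts in Theorem~\ref{thm:lower} use a global flow and a large ancilla, and we make no claim that they can be implemented efficiently. It would be useful to know the best rate among local lifts of a many-body generator.
\item For unbounded degree, we determine $\nu_*$ only up to a factor $\mc O(\min\{\sqrt D,\sqrt{\log n}\})$. We do not know a convex program that gives it up to an absolute constant.
\end{itemize}

\appendix
\section{Proof of Lemma~\ref{lem:compare}}\label{app}

\noindent\emph{Comparison with the gap.} This is the usual Cheeger argument. Let $u$ be a real eigenfunction for $\lambda_Q$, with its sign chosen so that $g=u_+$ satisfies $\mu(g>0)\le1/2$. Then $\mc E_Q(g)\le\mc E_Q(g,u)=\lambda_Q\mu(g^2)$. For $J\in\mc K$,
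\[
\sum_eJ_e|\nabla_eg^2|\le\mc E_Q(g)^{1/2}\Big(2\sum_{e=\{x,y\}}\frac{J_e^2}{Q_e}\big(g(x)^2+g(y)^2\big)\Big)^{1/2}\le\sqrt{2\lambda_Q}\,\mu(g^2).
\]
Hence $h\le\sqrt{2\lambda_Q}$.

For the other two claims, fix a feasible pair, scaled so that $\Var F=1$. Put $d=d_\ell$ and $a=|\ell|_*/h>0$. We must bound $a$ from below. By the definition of $h$,
\begin{equation}\label{eq:conc}
\mu(f)\le a\quad\text{whenever $f\ge0$ is $1$-Lipschitz for $d$ and $\mu(f>0)\le\tfrac12$}.
\end{equation}
In particular, a $1$-Lipschitz function is within $2a$ of its median in $L^1(\mu)$.

\medskip
\noindent\emph{Trees.} Choose a vertex $z$ whose removal leaves components of mass at most $1/2$. Merge groups of components as long as the merged mass is at most $1/2$. At most three groups remain. Apply \eqref{eq:conc} to $d(\cdot,z)$ multiplied by the indicator of each group. This gives $1\le\mu(|F-F(z)|^2)\le\mu(d(\cdot,z))\le3a$.

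\medskip
\noindent\emph{General graphs.} The argument is due to \cite{ARV09}, and we follow its Gaussian form from \cite{BS16}. We include it because we need general weights $\mu$, and because $|F(x)-F(y)|^2$ is only dominated by a metric.

Suppose first that, for some $z$, the set $S=\{x\,;\ |F(x)-F(z)|\le1/2\}$ has mass at least $1/2$. Then $|F-F(z)|\le\frac12+\sqrt{d(\cdot,S)}$. Taking $L^2(\mu)$ norms and using \eqref{eq:conc} gives $1\le\frac12+\sqrt a$, so $a\ge1/4$. From now on we assume that no such $z$ exists.

Let $G$ be a standard Gaussian vector and $X_x=G\cdot F(x)$. For independent $x,y$ of law $\mu$, we have $|F(x)-F(y)|>1/2$ with probability at least $1/2$. A standard normal variable exceeds $1/2$ in modulus with probability more than $3/5$. So $|X_x-X_y|\ge1/4$ with probability at least $3/10$.

Let $m$ be the midpoint of the interval of $\mu$-medians of $x\mapsto X_x$; it is an odd function of $G$. Put $S_-=\{x\,;\ X_x\le m\}$ and $S_+=\{x\,;\ X_x\ge m+1/8\}$. Then $\mu(S_+)\le1/2\le\mu(S_-)$. A union bound and the symmetry $G\mapsto-G$ give $\E\mu(S_+)\ge3/40$.

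The measures $\frac{\mu(S_+)}{\mu(S_-)}\mu|_{S_-}$ and $\mu|_{S_+}$ have equal mass, and their difference has density at most one in modulus with respect to $\mu$. By Kantorovich duality and \eqref{eq:conc}, they have a transport plan of $d$-cost at most $2a$. We fix one such plan for each pair $(S_-,S_+)$. Delete from it all pairs with $d(x,y)>\Delta:=80a$, which removes mass at most $1/40$. Call the result $\Pi^0_G$, and set
\[
\Pi_G(x,y)=\tfrac12\big(\Pi^0_G(x,y)+\Pi^0_{-G}(y,x)\big).
\]
The measure $\Pi_G$ has expected mass at least $1/20$. It is supported on pairs with $d(x,y)\le\Delta$ and $X_y-X_x\ge1/8$. Its first and second marginals $l_x,r_x$ lie in $[0,\mu_x]$ and satisfy $r_x(G)=l_x(-G)$, so $\E l_x=\E r_x$.

For $k\ge0$, define
\[
Y_x^k=\max\{X_z-X_x\,;\ d(x,z)\le k\Delta\},\qquad\Psi_k=\sum_x\E l_x\;\E Y_x^k .
\]
By feasibility, $Y_x^k$ is a maximum of at most $n$ linear forms in $G$, each of norm at most $\sqrt{k\Delta}$. Hence $0\le\E Y_x^k\le\sqrt{2k\Delta\log n}$, and the Gaussian Poincar\'e inequality bounds the variance of $Y_x^k$ by $k\Delta$.

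On the support of $\Pi_G$ we have $Y_x^{k+1}\ge Y_y^k+1/8$. Integrating against $\Pi_G$ and taking expectations gives
\[
\sum_x\E[l_xY_x^{k+1}]\ge\sum_x\E[r_xY_x^k]+\frac1{160}.
\]
The standard deviations of $l_x$ and $r_x$ are at most $\mu_x/2$. Bounding the covariances by Cauchy--Schwarz, we obtain
\[
\Psi_{k+1}\ge\Psi_k+\frac1{160}-\sqrt{(k+1)\Delta}.
\]
Put $\varepsilon=1/320$ and $K=\lfloor\varepsilon^2/\Delta\rfloor$. Each of the first $K$ increments is at least $\varepsilon$, so $K\varepsilon\le\Psi_K\le\varepsilon\sqrt{2\log n}$. Therefore $\varepsilon^2/(80a)\le1+\sqrt{2\log n}$, which gives $h\le C\sqrt{\log n}\;\mf g$. \qed

\end{document}
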